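# Model Misspecification in Likelihood-Free Inference: Efficiency Bounds and Simulation Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate Bayesian computation (ABC), synthetic likelihood and neural estimators all approximate the posterior given a summary statistic. They disagree when the simulator cannot reproduce the observed summary. We determine how well any method based on simulated summaries can recover this posterior. Suppose that the summary of $n$ observations lies at distance of order $n^{-\gamma}$ from the model, with $1/(2m+2)<\gamma<1/(2m)$, and let $J$ be the overidentification statistic. With $N$ simulations, the smallest attainable Monte Carlo variance of the posterior centre is asymptotically $J^m/(m!\,N)$ times the posterior variance. This local minimax bound holds for all sequential algorithms, and an explicit adjustment based on $m+1$ cumulants attains it. At a fixed distance from the model, no polynomial budget gives consistency. The critical budget is then $\exp\{(1+o(1))(\log n)^2/(2g)\}$, for an explicit constant $g$.

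## 1. Introduction

Many scientific models can be simulated but have no usable likelihood. Inference is then often based on a summary $\eta(\mathbf y)\in\mathbb R^d$ of the data $\mathbf y=(y_1,\dots,y_n)$. The target is the posterior given that summary, which we call the *exact posterior*. ABC (Beaumont et al., 2002), synthetic likelihood (Wood, 2010) and neural estimators (Papamakarios and Murray, 2016) approximate it from summaries $\eta(\mathbf z)$ simulated under the model.

Frazier, Robert and Rousseau (2020) studied the case where $\eta(\mathbf y)$ stays away from the means $b(\theta)$ of the simulated summaries. With a suitable tolerance, accept/reject ABC concentrates on the closest parameter $\theta^*$, which depends on the chosen metric. Regression adjustment can concentrate elsewhere. Those authors expected machine-learning methods to perform poorly as well.

Later work has sharpened this picture. Synthetic likelihood has yet another limit (Frazier, Nott and Drovandi, 2021). The accuracy guarantees of Frazier et al. (2024) for neural estimators assume that the summary is compatible with the model. Robust methods change the model, the summary or the loss (Kelly et al., 2025; Khoo et al., 2026; Bharti et al., 2026).

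These results concern particular methods. They leave open whether the disagreement is a defect of those methods or a limit of simulation itself, and how many simulations the exact posterior requires. A simple example shows the difficulty.

**Example 1.** Let $z_i=(\theta+U_i,V_i)$ be iid, and let $\eta$ be their mean. The noise has density
$$\phi(u)\{f_0(v)+\kappa\sin(u)f_m(v)\},\qquad f_0(v)=\frac1{2\cosh(\pi v/2)},\qquad |\kappa|\le\tfrac12,$$
where $\phi$ is the standard normal density. The function $f_m$, constructed in the appendix, satisfies $|f_m|\le f_0$ and
$$\int e^{\lambda v}f_m(v)\,dv=c_*e^{\lambda^2}\tan^m(\lambda/2),\qquad c_*=\sqrt\pi\,e^{-\pi^2/4}.$$
No moment of order at most $m$ depends on $\kappa$. Suppose that we observe $\eta(\mathbf y)=(0,\tan\delta)$, with $0<\delta<\pi/2$. Then $\theta^*=0$ for every $\kappa$, whereas the exact posterior concentrates on
$$\theta^\dagger=-\kappa c_*e^{\delta^2-1/2}\cos(\delta)\tan^m(\delta/2).\tag{1}$$
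The posterior therefore depends on a cumulant of order $m+1$, which the central limit theorem nearly erases from the simulated summaries. □

We quantify this obstacle exactly. Our main result is an efficiency bound for moderate misspecification:
$$\frac{\text{Monte Carlo variance}}{\text{posterior variance}}\ \sim\ \frac{J^m}{m!\,N}.\tag{2}$$
The integer $m$ increases by one each time the distance to the model crosses $n^{-1/4},n^{-1/6},n^{-1/8},\dots$. For fixed misspecification, we prove that the anticipated failure of machine-learning methods occurs for every summary-based algorithm with a polynomial budget. We also find the budget at which it stops.

Formally setting $m=0$ in (2) gives the classical $1+1/N$ variance inflation of simulated moments (McFadden, 1989). The case $m=1$ is related to the effect of estimating a weight matrix in misspecified moment models (Hall and Inoue, 2003). We know of no earlier efficiency bound for the problem considered here.

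The proofs draw on several established ideas:

- The saddlepoint calculation follows Daniels (1954) and Chaganty and Sethuraman (1993). Fasiolo et al. (2018) use empirical saddlepoints as synthetic likelihoods.
- The limited range of empirical generating functions is studied by Rohwer et al. (2015). We go beyond that range by analytic continuation, as in Barvinok (2016), Demanet and Townsend (2019) and Trefethen (2020).
- Moment matching is a standard route to lower bounds, and Cai and Low (2011) pair it with Hermite polynomials.

Section 2 describes the exact posterior. Section 3 establishes (2), Section 4 treats fixed misspecification, and Section 5 discusses the scope of the results. All proofs are in the appendix.

## 2. The Exact Posterior under Misspecification

### 2.1 Problems, Algorithms and Assumptions

Let $\Theta=[-1,1]^k$, with $k<d$, and fix a continuous positive prior density $\pi$. Write $Q_\theta$ for the law of $\eta(\mathbf z)$ and $b(\theta)$ for its mean. We condition on the observed summary $x=\eta(\mathbf y)$, so nothing is assumed about the true distribution of the data. A *problem* consists of a simulator $(Q_\theta)$ and a point $x$. Both may depend on $n$.

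An *algorithm with budget $N$* knows $n$, $x$ and $\pi$, and makes at most $N$ calls. At each call it chooses $\theta$, using earlier results and randomisation, and receives a fresh draw from $Q_\theta$. Its computing power is unrestricted. This covers the summary-based versions of all the methods above, sequential or not. An algorithm *recovers the posterior* if the total variation distance between its output and $\Pi(\cdot\mid x)$ tends to zero in probability.

Fix $0<a_0<a<\infty$ and $0<a'\le\infty$, and put
$$\Omega=\{\lambda\in\mathbb C^d:\|\operatorname{Re}\lambda\|<a,\ \|\operatorname{Im}\lambda\|<a'\},\qquad K=\{\lambda\in\mathbb R^d:\|\lambda\|\le a_0\}.$$
Let $M_\theta(\lambda)=E_\theta e^{n\langle\lambda,\eta\rangle}$, with $\langle\cdot,\cdot\rangle$ bilinear. A sequence of problems is *regular* if the following conditions hold with bounds, and a constant $c_0>0$, that do not depend on $n$.

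**[A1]** $M_\theta$ is finite on $\Omega$, and $M_\theta=F(\theta,\cdot)^n$ there. The function $F$ is smooth, holomorphic in $\lambda$, and satisfies $F(\theta,0)=1$. Each derivative $\partial_\theta^\alpha F$, including $F$ itself, is bounded on compact subsets of $\Theta\times\Omega$.

**[A2]** For $\theta\in\Theta$, $\lambda\in K$ and $t\in\mathbb R^d$,
$$|M_\theta(\lambda+it)|\le M_\theta(\lambda)(1+\|t\|^2)^{-c_0n}.$$

On $\Theta\times K$ define
$$\Lambda=\log F,\qquad L(\theta,\lambda)=\langle\lambda,x\rangle-\Lambda(\theta,\lambda),\qquad I(\theta)=\max_{\lambda\in K}L(\theta,\lambda).$$

**[A3]** There is a point $\theta^\dagger$, at distance at least $c_0$ from $\partial\Theta$, such that $I(\theta)-I(\theta^\dagger)\ge c_0\|\theta-\theta^\dagger\|^2$ on $\Theta$. The maximiser $\lambda^\dagger$ of $L(\theta^\dagger,\cdot)$ satisfies $\|\lambda^\dagger\|\le a_0-c_0$.

**Remark 1.** For an average of iid vectors, $F$ is the Laplace transform of one term. Then [A1] asks for exponential moments and smooth dependence on $\theta$, and one can take $a'=\infty$. For dependent data, the root $F$ exists whenever $M_\theta$ has no zeros in $\Omega$.

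Condition [A2] ensures a density. It holds automatically after adding $\mathcal N(0,\sigma^2I_d/n)$ noise, so discrete summaries are covered if the target is the corresponding Gaussian-kernel ABC posterior. If $b$ is bi-Lipschitz, [A3] holds at $x=b(\theta_0)$ for interior $\theta_0$. By Lemma 1 below, it then holds in a fixed neighbourhood of that point.

### 2.2 Shape of the Exact Posterior

Put $H=\nabla^2I(\theta^\dagger)$.

**Proposition 1.** *For every regular sequence of problems,*
$$\big\|\Pi(\cdot\mid x)-\mathcal N\{\theta^\dagger,(nH)^{-1}\}\big\|_{TV}\to0.$$

Recovering the posterior thus amounts to estimating $H$ consistently and locating $\theta^\dagger$ within $o(n^{-1/2})$. The tilt $\lambda^\dagger$ measures the misspecification, since
$$\|\lambda^\dagger\|\asymp\epsilon^*:=\min_\theta\|b(\theta)-x\|.$$
Define
$$\Sigma_\theta=n\operatorname{Cov}_\theta(\eta),\qquad \Sigma=\Sigma_{\theta^\dagger},\qquad \|\lambda\|_\Sigma^2=\lambda^\top\Sigma\lambda,\qquad J=n\|\lambda^\dagger\|_\Sigma^2 .$$
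When $\epsilon^*\to0$,
$$J\sim n\{x-b(\theta^\dagger)\}^\top\Sigma^{-1}\{x-b(\theta^\dagger)\}.$$
So $J$ is asymptotically the overidentification statistic of Hansen (1982). The observed summary lies about $\sqrt J$ standard deviations from the model.

## 3. Moderate Misspecification

### 3.1 Cumulant Extrapolation

Simulations reveal $F$ directly only for $\lambda$ of order roughly $n^{-1/2}$. We extrapolate from there to $\lambda^\dagger$.

Let $\varphi$ map $\{z\in\mathbb C:|\operatorname{Re}z|<a,\ |\operatorname{Im}z|<a'\}$ conformally onto the unit disc, with $\varphi(0)=0$ and $\varphi'(0)>0$. Let $\psi$ be its inverse. For $f$ holomorphic near $0$ and a real unit vector $u$, expand $f(\psi(\zeta)u)=\sum_jf_j(u)\zeta^j$ and define
$$T_mf(ru)=\sum_{j=0}^mf_j(u)\varphi(r)^j,\qquad 0\le r\le a_0.$$
This uses only the derivatives of $f$ at $0$ up to order $m$.

We also interpolate in $\theta$. Given an integer $s$ and a small mesh $h$, choose $P\le Ch^{-k}$ nodes $\theta_i$ and smooth weights $\beta_i$ such that, for $|\alpha|\le2$,
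$$\sum_i|\partial^\alpha\beta_i|\le Ch^{-|\alpha|},\qquad \Big\|\sum_if(\theta_i)\beta_i-f\Big\|_{C^2}\le Ch^s\|f\|_{C^{s+2}}.\tag{3}$$
Local Lagrange interpolants joined by a smooth partition of unity have these properties.

**Algorithm 1** (inputs $m,\delta,h,s,N_0,\varepsilon$).

1. Simulate $N_0$ summaries $\eta_{il}$ at each node. As power series at $\lambda=0$, form
$$\widehat F_i(\lambda)=\Big\{\frac1{N_0}\sum_le^{n\langle\lambda,\eta_{il}\rangle}\Big\}^{1/n},\qquad \widetilde F(\theta,\lambda)=\sum_i\beta_i(\theta)\widehat F_i(\lambda).$$
2. In the formulas for $L$, $\nabla L$ and $\nabla^2L$, replace $F$ and each of its derivatives $\partial F$ by $T_m\widetilde F$ and $T_m\partial\widetilde F$. Call the results $\widehat L$, $\widehat S$ and $\widehat D$.
3. Let $\tilde w=(\tilde\theta,\tilde\lambda)$ minimise $\widehat L$ over $\{\theta\in\Theta,\ \|\lambda\|\le\delta,\ \|\widehat S\|\le\varepsilon\}$.
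4. Return $\mathcal N\{\tilde\theta,(n\widehat H)^{-1}\}$, where $\widehat H=\widehat D_{\theta\theta}-\widehat D_{\theta\lambda}\widehat D_{\lambda\lambda}^{-1}\widehat D_{\lambda\theta}$ is evaluated at $\tilde w$.

Efficiency requires spending almost the whole budget near $\theta^\dagger$.

**Algorithm 2.**

1. Run Algorithm 1 on a vanishing fraction of the budget. Recompute $\widehat D$ and $\widehat H$ at $\tilde w$ with $T_0$ in place of $T_m$.
2. Make all remaining calls at $\tilde\theta$, and let $\hat k_j$ be the empirical cumulant tensors of these summaries.
3. Set
$$\begin{pmatrix}\hat\theta\\ \hat\lambda\end{pmatrix}=\tilde w-\widehat D^{-1}\begin{pmatrix}\widehat S_\theta(\tilde w)\\[2pt] x-\sum_{j=0}^m\dfrac{n^j}{j!}\hat k_{j+1}[\tilde\lambda,\dots,\tilde\lambda,\cdot]\end{pmatrix},$$
and return $\mathcal N\{\hat\theta,(n\widehat H)^{-1}\}$.

If a step is undefined, either algorithm returns an arbitrary answer.

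### 3.2 The Efficiency Bound

Throughout this subsection, $m\ge1$ is fixed and
$$\|\lambda^\dagger\|\asymp n^{-\gamma},\qquad \frac1{2(m+1)}<\gamma<\frac1{2m},\qquad v_n=\frac{J^m}{m!\,N}.\tag{4}$$

**Theorem 1.** *Algorithm 2 can be tuned, using only $n$, $\gamma$ and $k$, so that the following holds. For every regular sequence satisfying (4) with $v_n=O(1)$,*
$$\sqrt n\,H^{1/2}(\hat\theta-\theta^\dagger)=\sqrt{v_n}\,Z_n+o_P(1),\qquad Z_n\Rightarrow\mathcal N(0,I_k),$$
*and $\widehat H-H=o_P(1)$.*

Theorem 1 allows dependent data. The matching lower bound already holds in the simplest class. Call a simulator *elementary* if $\eta$ is the mean of $n$ iid vectors with law $\mu_\theta$, and there are a ball $A$ and a constant $c>0$ such that $\mu_\theta\ge c\,\mathrm{Leb}$ on $A$ for all $\theta$ and $n$.

**Theorem 2.** *Take any regular sequence of problems with an elementary simulator. Assume (4) and $v_n\to v\in(0,\infty)$. For each $u\in\mathbb R^k$ there is a regular sequence, with the same $x$ and an elementary simulator $\mu^u_\theta$, with the following properties.*

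**(i)** *We have $\mu^0_\theta=\mu_\theta$ and $\sup_\theta\|\mu_\theta^u-\mu_\theta\|_{TV}\to0$. The moments of $\mu^u_\theta$ and $\mu_\theta$ agree up to order $m$. Moreover,*
$$\sqrt n\,H^{1/2}(\theta_u^\dagger-\theta^\dagger)\to-u,\qquad J_u/J\to1,\qquad H_u-H\to0.$$

**(ii)** *Let $\ell\ge0$ be bounded, continuous and symmetric, with convex sublevel sets. For every sequence of algorithms with budget $N$ and point estimates $\check\theta$,*
$$\sup_{U\subset\mathbb R^k\ \mathrm{finite}}\ \liminf_n\ \max_{u\in U}E_u\,\ell\big\{\sqrt n\,H^{1/2}(\check\theta-\theta_u^\dagger)\big\}\ \ge\ E\,\ell(\sqrt v\,Z),$$
*where $Z\sim\mathcal N(0,I_k)$.*

Theorem 1 applies to each perturbed problem, so Algorithm 2 attains this bound. The bound holds even for an algorithm that is told the unperturbed simulator.

**Corollary 1.** *Under (4), Algorithm 2 recovers the posterior in every regular sequence if $N/J^m\to\infty$. If this condition fails, no algorithm recovers it in all the problems of Theorem 2. The critical budget is therefore*
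$$N\asymp n^{(1-2\gamma)\lfloor1/(2\gamma)\rfloor}.$$

**Remark 2.** For $1/4<\gamma<1/2$, means and covariances suffice, and the critical budget is $J$. For $1/6<\gamma<1/4$, third cumulants are indispensable, and the critical budget is $J^2$. By comparison, accept/reject ABC with tolerance below $\epsilon^*/2$ has acceptance probability at most $Ce^{-cJ}$.

**Remark 3.** Let $\theta$ be drawn from the exact posterior, independently of the simulations. If $v_n\to v$, then
$$\sqrt n\,H^{1/2}(\theta-\hat\theta)\Rightarrow\mathcal N\{0,(1+v)I_k\}.$$
Inflating the reported covariance by $1+v_n$ therefore accounts for the simulation error.

## 4. Fixed Misspecification

### 4.1 Polynomial Budgets

As $\gamma\downarrow0$, the exponent in Corollary 1 diverges. At a fixed distance from the model, a polynomial budget cannot even ensure consistency.

**Theorem 3.** *Let $N\le n^p$, and fix an integer $m>p+1$.*

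**(i)** *Suppose that two simulators satisfy [A1] and [A2], and that their summaries have the same cumulants up to order $m$ at every $\theta$. For every algorithm, the total variation distance between the two laws of its output tends to zero.*

**(ii)** *Take any regular problem with an elementary simulator, with $\mu_\theta$ and $x$ independent of $n$, and with $\lambda^\dagger\ne0$. There is another such problem, with the same $x$, whose one-observation laws are arbitrarily close to $\mu_\theta$ and have the same moments up to order $m$, but whose $\theta^\dagger$ is different.*

*Consequently, no algorithm with budget $n^p$ consistently estimates the posterior centre in both problems of (ii).*

**Remark 4.** Any pseudo-true value reached with a polynomial budget is thus a function of $x$ and finitely many cumulants of the simulator. The centre of the exact posterior is not such a function. No change of network architecture or sequential design removes this discrepancy.

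### 4.2 The Critical Budget

Fix $\delta\in(0,a_0)$, and put
$$g=-\log\varphi(\delta),\qquad r=\frac{\log N}{\log n}.$$
The constant $g$ is the Green function of the domain of $\varphi$, with pole at $0$, evaluated at $\delta$. When $a'=\infty$,
$$g=\log\cot\frac{\pi\delta}{4a}.$$

**Theorem 4.** *Let $\tau\in(0,1)$, $r\to\infty$ and $r=O(\log n)$.*

**(i)** *Algorithm 1 can be tuned so that, in every regular sequence with $\|\lambda^\dagger\|\le\delta$,*
$$P\{\|\tilde\theta-\theta^\dagger\|\le e^{-(1-\tau)gr}\}\to1.$$
*If $\log N\ge(1+\tau)(\log n)^2/(2g)$, it can be tuned to recover the posterior.*

**(ii)** *Let $a'=\infty$. There is a family of elementary problems, regular with common constants and with $\|\lambda^\dagger\|=\delta$, over which every sequence of algorithms satisfies*
$$\sup P\{\|\check\theta-\theta^\dagger\|\ge e^{-(1+\tau)gr}\}\to1.$$
*If $\log N\le(1-\tau)(\log n)^2/(2g)$, the worst-case expected total variation error over this family tends to one.*

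**Example 1 (continued).** The family in (ii) is that of Example 1, with $a=\pi/2$. Changing $\kappa$ moves the posterior by about $\tan^m(\delta/2)=e^{-gm}$. Detecting the change takes at least about $n^m$ simulations. The move exceeds the posterior width until $m\approx(\log n)/(2g)$, which gives the threshold. □

Concentration of the summaries, the main condition in Frazier, Robert and Rousseau (2020), cannot replace [A1].

**Proposition 2.** *There are two simulators with $k=1$ and $d=2$, both satisfying*
$$Q_\theta\{\|\eta-(\theta,0)\|>t\}\le Ce^{-cnt^2},$$
*whose exact posteriors at $x=(0,1)$ concentrate on $1/2$ and $-1/2$ respectively. No algorithm with $N=o(e^{n/4})$ distinguishes them.*

## 5. Discussion

Under misspecification, likelihood-free inference is an extrapolation problem. The distance to the model decides how many cumulants are needed, and the last of them decides the cost. For moderate misspecification, (2) gives a benchmark against which any method can be assessed. For fixed misspecification, a method with a polynomial budget must in general settle for a target other than the exact posterior. This supports the practice of choosing that target deliberately.

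The results have limits. The lower bounds concern algorithms that observe summaries of data sets of size $n$. They need not apply when individual observations, shorter simulations or the simulator's internal randomness can be used. The dimensions are fixed, and integer values of $1/(2\gamma)$ are not covered. For $a'<\infty$, Theorem 4 determines the order $(\log n)^2$ of $\log N$, but not its constant. Finally, we study computation of the exact posterior and make no claim that its credible sets have frequentist coverage.

## Appendix A. Proofs of Main Results

Constants $c,C>0$ may change from line to line and depend on the regularity bounds. Write $w=(\theta,\lambda)$, $D=\nabla^2L(w^\dagger)$ and $B=\nabla b(\theta^\dagger)\in\mathbb R^{d\times k}$.

### Preliminaries

By continuity, $F$ is positive on $K$. Since $b=\nabla_\lambda F(\cdot,0)$ is bounded, Jensen's inequality gives $F\ge e^{\langle\lambda,b(\theta)\rangle}\ge c$ there. Hence $\Lambda$ has bounded derivatives of every order on $\Theta\times K$. It is also bounded and holomorphic on a fixed complex ball $\|\lambda\|\le r_0$. Letting $t\to0$ in [A2] gives $\nabla_\lambda^2\Lambda\succeq2c_0I_d$.

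For $Y=\sqrt n\{\eta-b(\theta)\}$ and $\|\xi\|\le r_0\sqrt n/2$,
$$G(\xi):=E_\theta e^{\langle\xi,Y\rangle}=\exp\{\tfrac12\xi^\top\Sigma_\theta\xi+O(\|\xi\|^3/\sqrt n)\}.\tag{5}$$
Uniformly in $\theta$, each moment of $Y$ therefore differs by $o(1)$ from that of $\mathcal N(0,\Sigma_\theta)$. Chernoff's bound gives
$$Q_\theta(\|Y\|>t)\le Ce^{-ct^2},\qquad t\le\sqrt n.\tag{6}$$

By strong concavity, the maximiser $\lambda(\theta)$ of $L(\theta,\cdot)$ is Lipschitz in $\theta$. It is thus interior and smooth on a fixed neighbourhood of $\theta^\dagger$. Consequently,
$$\nabla L(w^\dagger)=0,\qquad H=D_{\theta\theta}-D_{\theta\lambda}D_{\lambda\lambda}^{-1}D_{\lambda\theta}\succeq2c_0I_k,\qquad\|D^{-1}\|\le C.$$
Strong concavity also gives $c\|\lambda^\dagger\|^2\le I(\theta^\dagger)\le C\epsilon^{*2}$. The equation $x=\nabla_\lambda\Lambda(w^\dagger)$ gives $\epsilon^*\le C\|\lambda^\dagger\|$.

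If $\lambda^\dagger\to0$, Taylor expansion at $\lambda=0$ yields
$$D=-\begin{pmatrix}0&B^\top\\B&\Sigma\end{pmatrix}+O(\|\lambda^\dagger\|),\qquad H=B^\top\Sigma^{-1}B+o(1),\qquad B^\top\lambda^\dagger=O(\|\lambda^\dagger\|^2).\tag{7}$$
The last relation follows from $\nabla_\theta\Lambda(w^\dagger)=0$. In this case, for $E\in\mathbb R^d$,
$$\{D^{-1}(0,E)\}_\theta=-\{H^{-1}B^\top\Sigma^{-1}+o(1)\}E.\tag{8}$$

### Proof of Proposition 1

For large $n$, [A2] gives a continuous density $q_\theta$. Fourier inversion under exponential tilting shows that, for $\lambda\in K$,
$$q_\theta(x)=\frac{n^{d/2}}{(2\pi)^d}e^{-nL(\theta,\lambda)}\int e^{-i\sqrt n\langle t,x\rangle}\frac{M_\theta(\lambda+it/\sqrt n)}{M_\theta(\lambda)}\,dt.\tag{9}$$
The integrand is bounded by $(1+\|t\|^2/n)^{-c_0n}\le C(1+\|t\|^2)^{-d}$. Taking $\lambda=\lambda(\theta)$ gives $q_\theta(x)\le Cn^{d/2}e^{-nI(\theta)}$ on $\Theta$.

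Near $\theta^\dagger$ we have $x=\nabla_\lambda\Lambda(\theta,\lambda(\theta))$. The integrand then differs by $o(1)$ from $\exp\{-t^\top\nabla_\lambda^2\Lambda\,t/2\}$, locally uniformly in $t$. Hence
$$q_\theta(x)=(n/2\pi)^{d/2}(\det\nabla^2_\lambda\Lambda)^{-1/2}e^{-nI(\theta)}\{1+o(1)\}$$
uniformly near $\theta^\dagger$.

Put $\theta=\theta^\dagger+z/\sqrt n$. The posterior density, divided by its value at $\theta^\dagger$, equals $e^{-z^\top Hz/2}+o(1)$ locally uniformly. By [A3] it is at most $Ce^{-c_0\|z\|^2}$. Dominated convergence completes the proof. □

### Four Lemmas

**Lemma 1 (stability of the saddle point).** *Consider a regular problem, and let $\varepsilon$ be below a sufficiently small constant.*

*(a) Suppose that a second problem satisfies [A1], [A2] and $\|L'-L\|_{C^2(\Theta\times K)}\le\varepsilon$. Then it satisfies [A3], with a smaller $c_0$, and its saddle point is*
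$$w^\dagger-\{D+O(\varepsilon)\}^{-1}\nabla L'(w^\dagger).$$

*(b) Suppose that $\|\lambda^\dagger\|\le\delta\le a_0$, and that $|\widehat L-L|$ and $\|\widehat S-\nabla L\|$ are at most $\varepsilon$ on $\Theta\times\{\|\lambda\|\le\delta\}$. Then $\|\tilde w-w^\dagger\|\le C\varepsilon$.*

*Proof.* (a) We have $|I'-I|\le\varepsilon$. Take a fixed small ball around $\theta^\dagger$ on which $I$ is strongly convex. There the two inner maximisers are interior and differ by $O(\varepsilon)$. The envelope and Schur complement formulas show that $I'-I=O(\varepsilon)$ in $C^2$ on this ball.

So $I'$ is strongly convex on the ball, with a minimiser within $O(\varepsilon)$ of $\theta^\dagger$. Outside the ball it exceeds this minimum by a constant. This proves [A3]. Expanding $\nabla L'$ between the two saddle points gives the formula.

(b) The point $w^\dagger$ is feasible. Hence $L(\tilde w)\le I(\theta^\dagger)+2\varepsilon$ and $\|\nabla L(\tilde w)\|\le2\varepsilon$. Concavity gives $I(\tilde\theta)\le L(\tilde w)+4a_0\varepsilon$, so [A3] implies $\|\tilde\theta-\theta^\dagger\|\le C\sqrt\varepsilon$. Strong concavity then implies $\|\tilde\lambda-\lambda^\dagger\|\le C\sqrt\varepsilon$. Therefore $\nabla L(\tilde w)=D(\tilde w-w^\dagger)+O(\varepsilon)$, and $D^{-1}$ is bounded. □

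**Lemma 2 (extrapolation).** *Assume [A1]. Fix $s$ and $q\in(\varphi(a_0),1)$. Let $\delta\le a_0$, $\rho=\varphi(\delta)$, $t_n=\max(1,\sqrt n\rho)$ and $0<\nu\le1/4$. With probability at least $1-CP/(N_0\nu^2)$,*
$$\big|T_m\partial_\theta^\alpha\partial_\lambda^{\alpha'}\widetilde F-\partial_\theta^\alpha\partial_\lambda^{\alpha'}F\big|\le C\Big\{(\rho/q)^{m+1}+h^s+\nu h^{-|\alpha|}n^{|\alpha'|/2-1}(Ct_n)^m\Big\}$$
*simultaneously for all $m\ge0$, $\theta\in\Theta$, real $\|\lambda\|\le\delta$ and $|\alpha|+|\alpha'|\le2$.*

*Proof.* By (5), there is $c_1>0$ such that $1/2\le|G|\le2$ on the complex ball of radius $4c_1$. Let $\widehat G$ be the empirical version of $G$ at a node. For $\|\xi\|\le2c_1$,
$$E|\widehat G(\xi)-G(\xi)|^2\le G(2\operatorname{Re}\xi)/N_0\le2/N_0.$$
The mean value inequality for holomorphic functions then gives
$$E\sup_{\|\xi\|\le c_1}|\widehat G-G|^2\le C/N_0.\tag{10}$$
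With the stated probability, the supremum of $|\widehat G-G|$ is at most $\nu$ at every node. Since
$$\widehat F_i(\lambda)=F(\theta_i,\lambda)\{(\widehat G/G)(\sqrt n\lambda)\}^{1/n},$$
we obtain $|\widehat F_i-F(\theta_i,\cdot)|\le C\nu/n$ on the complex ball of radius $c_1/\sqrt n$.

Let $f$ and $\hat f$ be the indicated derivatives of $\sum_i\beta_iF(\theta_i,\cdot)$ and of $\widetilde F$. By (3) and Cauchy's estimates, $f$ is bounded on compact subsets of $\Omega$, and is within $Ch^s$ of the corresponding derivative of $F$.

The function $\zeta\mapsto f(\psi(\zeta)u)$ is bounded on $|\zeta|\le q$, uniformly in $u$. Thus $|f_j(u)|\le Cq^{-j}$, and $|T_mf-f|\le C(\rho/q)^{m+1}$.

Finally, on the ball of radius $c_1/(2\sqrt n)$,
$$|\hat f-f|\le C\nu h^{-|\alpha|}n^{|\alpha'|/2-1}.$$
Cauchy's estimate on $|\zeta|=c/\sqrt n$ bounds $|\hat f_j(u)-f_j(u)|$ by this quantity times $(C\sqrt n)^j$. Multiply by $\rho^j$ and sum over $j\le m$. □

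When the bounds of Lemma 2 are small, they pass to $\widehat L$, $\widehat S$ and $\widehat D$, because $F\ge c$.

**Lemma 3 (comparison of simulators).** *Let two simulators satisfy [A1] and [A2]. Suppose that, for some $m\ge1$, the difference $W_\theta=F'(\theta,\cdot)-F(\theta,\cdot)$ satisfies*
$$|W_\theta(\lambda)|\le\kappa(\|\lambda\|/r_0)^{m+1}\quad\text{for complex }\|\lambda\|\le r_0.$$
*Put $R=(\log n)^2$ and $\Delta=n\kappa(C_1R/\sqrt n)^{m+1}$, for a suitable constant $C_1$. Assume $\Delta\le1$.*

*(a) The squared Hellinger distance between $Q_\theta$ and $Q_\theta'$ is at most $C(\Delta^2+e^{-cR^2})$, with constants independent of $m$. If $N$ times this bound tends to zero, the two laws of the transcript of any algorithm merge in total variation.*

*(b) Let $m$ be fixed, and let $W_\theta=\kappa\{V_\theta+O(\|\lambda\|^{m+2})\}$, where $V_\theta$ is a homogeneous polynomial of degree $m+1$ with bounded coefficients. Suppose that $n^{-C}\le\kappa n^{-(m-1)/2}\le n^{-c}$. Then there is $c'>0$ such that, uniformly in $\theta$ and $\|y\|\le R$,*
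$$\frac{q'_\theta}{q_\theta}\Big(b(\theta)+\frac y{\sqrt n}\Big)-1=\kappa n^{-(m-1)/2}\big\{EV_\theta(\Sigma_\theta^{-1}y+iT)+O(n^{-c'})\big\},$$
*where $T\sim\mathcal N(0,\Sigma_\theta^{-1})$.*

*Proof.* The two simulators have the same mean. For $\|y\|\le R$, solve $\nabla_\lambda\Lambda(\theta,\lambda_y)=b(\theta)+y/\sqrt n$. The inverse function theorem gives
$$\sqrt n\lambda_y=\Sigma_\theta^{-1}y+O(R^2/\sqrt n).$$
Apply (9) to both simulators at the point $b(\theta)+y/\sqrt n$, using this same tilt. Then $q'_\theta/q_\theta=\int\Psi'/\int\Psi$. Here $\Psi$ is the integrand in (9), and $\Psi'$ is obtained by replacing $M_\theta$ with $M'_\theta$ in its numerator only.

For $\|t\|\le R$, with $F$ and $W_\theta$ evaluated at $\lambda_y+it/\sqrt n$,
$$\Psi(t)=e^{-t^\top\Sigma_\theta t/2}\{1+O(R^3/\sqrt n)\},\qquad \Psi'=\Psi\,(1+W_\theta/F)^n,\qquad n|W_\theta/F|\le C\Delta.$$
In particular, $M'_\theta(\lambda_y)\le CM_\theta(\lambda_y)$. By [A2] for both simulators, the region $\|t\|>R$ contributes $O(e^{-cR^2})$ to each integral. Since
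$$(1+W_\theta/F)^n-1=nW_\theta+O(\Delta^2+\Delta R/\sqrt n),$$
we obtain
$$\frac{q_\theta'}{q_\theta}-1=nE\big[W_\theta(\lambda_y+iT/\sqrt n);\ \|T\|\le R\big]+O\big(\Delta^2+\Delta R^3/\sqrt n+e^{-cR^2}\big).$$
Substituting the expansion of $W_\theta$ proves (b).

The same display gives $|q_\theta'/q_\theta-1|\le C(\Delta+e^{-cR^2})$ for $\|y\|\le R$. Together with (6), this proves the Hellinger bound. Each call multiplies the Hellinger affinity of the transcripts by at least $1-C(\Delta^2+e^{-cR^2})$, whatever parameter is chosen. This proves (a). □

**Lemma 4 (admissible perturbations).** *Let an elementary simulator satisfy [A1] and [A2]. Let $f$ be smooth and supported in $A$, with $\int f=0$. Let $\chi$ be smooth on $\Theta$. Suppose that each derivative of $f$ and $\chi$ is bounded uniformly in $n$. If $\sup|\chi|$ is sufficiently small, then $\mu'_\theta=\mu_\theta+\chi(\theta)f$ defines an elementary simulator satisfying [A1] and [A2].*

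*Proof.* We have $\mu_\theta/2\le\mu_\theta'\le3\mu_\theta/2$, and [A1] is immediate. For iid averages, [A2] is equivalent to a bound on the characteristic function of one tilted observation.

The tilted $\mu_\theta'$ dominates one third of the tilted $\mu_\theta$. Its characteristic function therefore has modulus at most $1-c\|t\|^2$ for $\|t\|\le1$. For $\|t\|\ge1$, the rapid Fourier decay of $f$ bounds this modulus by
$$(1+C\sup|\chi|)(1+\|t\|^2)^{-c_0}\le(1+\|t\|^2)^{-c_0/2}.\qquad\square$$

### Proof of Theorem 1

*The pilot.* Put $t_0=n^{1/2-\gamma}\asymp\sqrt J$. For a sufficiently small $\sigma>0$, depending on $\gamma$ and $k$, choose
$$\delta=n^{-\gamma}\log n,\quad h=n^{-\sigma},\quad s=\lceil1/\sigma\rceil,\quad N_0=\lceil n^{-(k+1)\sigma}t_0^{2m}\rceil,\quad\varepsilon=n^{-1/2+(k+2)\sigma}.$$
The pilot uses $O(n^{-\sigma}t_0^{2m})=o(N)$ calls.

Apply Lemma 2 with $\nu=n^{(k+1)\sigma}t_0^{-m}$. Its failure probability is $O(n^{-\sigma})$. Since $\gamma(m+1)>1/2$, we have $\delta^{m+1}=o(n^{-1/2})$. The errors of $\widehat L$ and $\widehat S$ are therefore at most $\varepsilon$, and Lemma 1(b) gives $\|\tilde w-w^\dagger\|\le C\varepsilon$.

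Lemma 2 gives a better bound for the $\theta$-component:
$$\|\widehat S_\theta-\nabla_\theta L\|\le C\{\delta^{m+1}+n^{-1+(k+2)\sigma}(\log n)^m\}=o(n^{-1/2}).$$
Applied with $T_0$, it also gives $\|\widehat D-D\|\le C(\delta+\nu+\varepsilon)$. Thus $\widehat H-H=o_P(1)$. We take $\sigma$ small enough that
$$\varepsilon=o(n^{-\gamma}),\qquad(\delta+\nu+\varepsilon)\varepsilon=o(n^{-1/2}).$$

*The Newton step.* Condition on a pilot satisfying these bounds. Let $N'\sim N$ be the number of remaining calls, and define $Y_l$, $G$ and $\widehat G$ at $\tilde\theta$.

The degree-$m$ Taylor polynomial of $\nabla_\lambda\Lambda(\tilde\theta,\cdot)$ has error $O(\delta^{m+1})$ at $\tilde\lambda$. Hence the vector in Step 3 of Algorithm 2 equals $\nabla L(\tilde w)-(0,E)+o(n^{-1/2})$, where
$$\sqrt nE=\sum_{j=0}^m\frac1{j!}\nabla^{j+1}\log(\widehat G/G)(0)\,[\sqrt n\tilde\lambda,\dots,\sqrt n\tilde\lambda,\cdot].\tag{11}$$
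By (10) and Cauchy's estimates, each tensor in (11) is $O_P(N^{-1/2})$. Thus $\sqrt nE=O_P(\sqrt{v_n})$, and the terms with $j<m$ contribute $o_P(\sqrt{v_n})$.

Since $\nabla L(\tilde w)=D(\tilde w-w^\dagger)+O(\varepsilon^2)$, equation (8) gives
$$\sqrt n(\hat\theta-\theta^\dagger)=-H^{-1}B^\top\Sigma^{-1}\sqrt nE+o_P(1).\tag{12}$$

*The limit law.* Uniformly on $\|\xi\|\le c_1$,
$$\log(\widehat G/G)(\xi)=\frac1{N'}\sum_l\Big\{\frac{e^{\langle\xi,Y_l\rangle}}{G(\xi)}-1\Big\}+O_P(1/N).$$
Fix $u\in\mathbb R^k$, and put $p=\Sigma^{-1}BH^{-1/2}u$ and $\bar\lambda=\tilde\lambda/\|\tilde\lambda\|_\Sigma$. As $n\|\tilde\lambda\|_\Sigma^2\sim J$,
$$\sqrt n\langle p,E\rangle=\frac{J^{m/2}}{m!\,N'}\sum_lA_n(Y_l)+o_P(\sqrt{v_n}),\qquad A_n(y)=\partial_{\bar\lambda}^m\partial_p\frac{e^{\langle\xi,y\rangle}}{G(\xi)}\Big|_{\xi=0}.$$
The variables $A_n(Y_l)$ are centred and have bounded fourth moments.

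By (7), $\bar\lambda^\top\Sigma p\to0$ and $p^\top\Sigma p\to\|u\|^2$. By (5), $A_n(y)$ therefore differs from
$$\mathrm{He}_m(\langle\bar\lambda,y\rangle)\,\langle p,y\rangle$$
by a polynomial whose coefficients tend to zero. Here $\mathrm{He}_m$ is the Hermite polynomial with variance $m!$ under the standard normal law. Thus $\operatorname{Var}A_n(Y_l)\to m!\|u\|^2$.

Lyapunov's theorem shows that $\sqrt n\langle p,E\rangle/\sqrt{v_n}\Rightarrow\mathcal N(0,\|u\|^2)$. The Cramér–Wold device and (12) finish the proof. □

### Proof of Theorem 2

*The perturbations.* Let $\omega$ be a smooth probability density supported in $A$, with Laplace transform $\widehat\omega$. Let $\chi(\theta)=\chi_0\{(\theta-\theta^\dagger)\log n\}$, where $0\le\chi_0\le1$ is smooth, compactly supported and equal to one near $0$. Put
$$\bar\lambda=\frac{\lambda^\dagger}{\|\lambda^\dagger\|_\Sigma},\qquad V_u(\lambda)=\langle\lambda,\Sigma\bar\lambda\rangle^m\langle\lambda,BH^{-1/2}u\rangle,\qquad \kappa=n^{-1/2}\|\lambda^\dagger\|_\Sigma^{-m},$$
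and define
$$\mu_\theta^u=\mu_\theta+\kappa\chi(\theta)\,V_u(-\nabla)\omega.$$
Then $F^u=F+\kappa\chi V_u\widehat\omega$, so moments up to order $m$ are unchanged.

Since $\kappa\asymp n^{m\gamma-1/2}$ tends to zero polynomially, every derivative of $\kappa\chi$ tends to zero. Lemmas 4 and 1(a) show that each perturbed sequence is regular.

By (7),
$$\nabla V_u(\lambda^\dagger)=\|\lambda^\dagger\|_\Sigma^m\{BH^{-1/2}u+o(1)\},\qquad V_u(\lambda^\dagger)=O(\|\lambda^\dagger\|^{m+1}).$$
Consequently,
$$\nabla L^u(w^\dagger)=-n^{-1/2}(0,BH^{-1/2}u)+o(n^{-1/2}).$$
Lemma 1(a) and (8) give $\sqrt nH^{1/2}(\theta_u^\dagger-\theta^\dagger)\to-u$ and $\lambda_u^\dagger-\lambda^\dagger=O(n^{-1/2})$. This proves (i).

*One call.* Note that $\kappa n^{-(m-1)/2}=J^{-m/2}$. Define
$$\mathcal S(y)=\mathrm{He}_m(\langle\bar\lambda,y\rangle)\,H^{-1/2}B^\top\Sigma^{-1}y.$$
On the support of $\chi$, we have $\Sigma_\theta=\Sigma+o(1)$. Also $B^\top\bar\lambda\to0$, and $E(z+iZ)^m=\mathrm{He}_m(z)$ for scalar standard normal $Z$. It follows that
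$$EV_u(\Sigma_\theta^{-1}y+iT)-\langle u,\mathcal S(y)\rangle$$
is a polynomial whose coefficients tend to zero uniformly.

Lemma 3(b) and (6) now give, for a call at $\theta$,
$$X:=\Big(\frac{q_\theta^u}{q_\theta}-1\Big)\mathbf 1_{\{\|Y\|\le R\}}=J^{-m/2}\chi(\theta)\langle u,\mathcal S(Y)\rangle+\mathcal R,\qquad E_\theta\mathcal R^2=o(J^{-m}),\tag{13}$$
uniformly in $\theta$. Moreover, $E_\theta X=O(e^{-cR^2})$ and $|X|\le CJ^{-m/2}R^{m+1}$. On the support of $\chi$, equations (5) and (7) give
$$E_\theta\mathcal S(Y)=o(1),\qquad\operatorname{Cov}_\theta\mathcal S(Y)=m!\,I_k+o(1),$$
with bounded fourth moments.

*An arbitrary sequential design.* After the algorithm stops, append calls at the unperturbed $\theta^\dagger$ until $\sum_i\chi(\theta_i)^2\in[N,N+1)$. This only adds information. The total number of calls is at most $2N=O(J^m)$.

Under $u=0$, the vector
$$\Delta_n=J^{-m/2}\sum_i\chi(\theta_i)\{\mathcal S(Y_i)-E_{\theta_i}\mathcal S(Y)\}$$
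is a martingale sum whose predictable covariance tends to $I_k/v$. The fourth moment bound gives Lindeberg's condition, so $\Delta_n\Rightarrow\mathcal N(0,I_k/v)$.

Subtract conditional means in (13) and sum over calls. The centred remainders have total variance $o(1)$. Hence
$$\sum_iX_i=\langle u,\Delta_n\rangle+o_P(1),\qquad\sum_iX_i^2=\|u\|^2/v+o_P(1),\qquad\max_i|X_i|\to0.$$
With probability tending to one, no call has $\|Y_i\|>R$. The rule for choosing parameters cancels from the likelihood ratio of the transcript. The logarithm of that ratio is therefore
$$\sum_i\log(1+X_i)=\langle u,\Delta_n\rangle-\frac{\|u\|^2}{2v}+o_P(1).$$

We now use the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). It states that, under this expansion, estimators of a parameter whose rescaled increment tends to $-u$ have local asymptotic minimax risk at least $E\ell(\sqrt vZ)$, with the supremum taken over finite sets of $u$. By (i), this proves (ii). □

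### Proof of Corollary 1

Sufficiency follows from Theorem 1 and Proposition 1.

For necessity, pass to a subsequence on which $N=O(J^m)$, and enlarge the budget so that $v_n\to v\in(0,\infty)$. If an algorithm recovered the posterior for every $u$, the coordinatewise median of its output would equal $\theta_u^\dagger+o_P(n^{-1/2})$. This contradicts Theorem 2 with $\ell(z)=\min(1,\|z\|)$. □

### Proof of Theorem 3

(i) The Taylor coefficients of $\Lambda$ at $0$ are rescaled cumulants. Hence $F'-F$ vanishes to order $m+1$. By the Schwarz lemma, Lemma 3 applies with bounded $\kappa$. Finally,
$$N\Delta^2\le Cn^{p-(m-1)}(\log n)^{4m+4}\to0.$$

(ii) With $\omega$ as above, set
$$\mu_\theta'=\mu_\theta+\kappa(\theta_1-\theta_1^\dagger)\,\langle\lambda^\dagger,-\nabla\rangle^{m+1}\omega,$$
where $\theta_1$ is the first coordinate of $\theta$. For small fixed $\kappa\ne0$, Lemmas 4 and 1(a) give regularity. Moments up to order $m$ are unchanged.

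At $\theta^\dagger$ the two laws agree, so the inner maximiser is still $\lambda^\dagger$. However,
$$\partial_{\theta_1}I'(\theta^\dagger)=-\kappa\|\lambda^\dagger\|^{2(m+1)}\,\widehat\omega(\lambda^\dagger)/F(w^\dagger)\ne0.$$
The minimiser has therefore moved, by an amount independent of $n$. □

### Proof of Theorem 4

*Part (i).* Choose
$$h=n^{-1/2},\qquad N_0=\lfloor N/P\rfloor,\qquad m=\lfloor(1-\tau/4)r\rfloor,\qquad\varepsilon=e^{-(1-\tau/2)gr}.$$
Since $r=O(\log n)$, a fixed $s$ gives $h^s=o(\varepsilon)$. Take $q$ close enough to one that $(\rho/q)^{m+1}=o(\varepsilon)$, where $\rho=e^{-g}$.

Apply Lemma 2 with $\nu=n^{k/2+1}N^{-1/2}$. Its failure probability is $O(n^{-2})$. Its last error term is at most
$$C\nu(C\sqrt n)^m\le n^{-\tau r/8+O(1)}C^r=o(\varepsilon).$$
Lemma 1(b) gives $\|\tilde w-w^\dagger\|\le C\varepsilon$, and $\widehat H-H=o_P(1)$. Since $r\to\infty$, this proves the first assertion.

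For the second, apply the first with $\tau$ replaced by some $\tau'<\tau/(1+\tau)$. The error is then $o(n^{-1/2})$, and Proposition 1 applies.

*Part (ii): construction of Example 1.* Rescale the summary so that $a=\pi/2$. It suffices to treat $k=1$ and $d=2$. For other dimensions, append independent $\mathcal N(\theta_j,1)$ and $\mathcal N(0,1)$ coordinates, each with observed mean zero.

Let $W(z)=c_*e^{z^2}\tan^m(z/2)$, and define the real function
$$f_m(v)=\frac1{2\pi}\int W(it)e^{-itv}\,dt.$$
On $|\operatorname{Re}z|\le\pi/2$, the function $W$ is holomorphic and $|\tan(z/2)|\le1$. Shifting the contour to $\operatorname{Re}z=\pm\pi/2$ gives
$$|f_m(v)|\le\frac{c_*e^{\pi^2/4}}{2\sqrt\pi}e^{-\pi|v|/2}=\tfrac12e^{-\pi|v|/2}\le f_0(v).$$
By Fourier inversion and analytic continuation, $f_m$ has Laplace transform $W$ on the open strip. The Laplace transform of $f_0$ is $\sec z$. Example 1 therefore has
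$$F(\theta,\lambda)=e^{\theta\lambda_1+\lambda_1^2/2}\big\{\sec\lambda_2+\kappa e^{-1/2}\sin(\lambda_1)W(\lambda_2)\big\}.\tag{14}$$

We check regularity, uniformly in $m\ge1$ and $|\kappa|\le1/2$. Condition [A1] follows from (14). For large $\|t\|$, [A2] follows from the exponential decay of (14) in imaginary directions. For bounded $t$, the domination argument of Lemma 4 applies, since the density lies between $1/2$ and $3/2$ times $\phi f_0$.

Differentiating (14) shows that $\lambda^\dagger=(0,\delta)$ and the value $\theta^\dagger$ in (1) solve $\nabla L=0$. Also $|\theta^\dagger|\le1/2$, because $|W(\delta)|\le\sec\delta$. We have
$$L(\theta,\lambda)=L(\theta^\dagger,\lambda)-(\theta-\theta^\dagger)\lambda_1.$$
Evaluating at $\lambda=(-c(\theta-\theta^\dagger),\delta)$, for small $c$, proves [A3].

*Part (ii): the lower bound.* Take $m=\lceil(1+\tau/2)r\rceil+1$. Fix an integer $\mathsf M$, and consider the values $\kappa=j/(2\mathsf M)$ for $j=1,\dots,\mathsf M$.

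The differences of the functions (14) vanish to order $m+1$, and are bounded on a fixed ball uniformly in $m$. The Schwarz lemma and Lemma 3 apply, with
$$\log(N\Delta^2)\le-\tfrac\tau2r\log n+O(r\log\log n)\to-\infty.$$
Also $Ne^{-cR^2}\to0$, since $\log N=O\{(\log n)^2\}$. The $\mathsf M$ laws of the transcript therefore merge.

By (1), the centres are separated by at least $ce^{-gm}/\mathsf M$. For large $n$ this exceeds $2e^{-(1+\tau)gr}$. An estimate can be within $e^{-(1+\tau)gr}$ of at most one centre. Its success probability, averaged over the $\mathsf M$ problems, is thus at most $1/\mathsf M+o(1)$. Letting $\mathsf M\to\infty$ proves the first assertion.

For the second, we may enlarge the budget so that $r\sim(1-\tau)(\log n)/(2g)$. The separation is then at least $n^{-(1-\tau^2)/2+o(1)}\gg n^{-1/2}$. By Proposition 1, the $\mathsf M$ posteriors concentrate on disjoint sets. Any output gives these sets average mass at most $1/\mathsf M$. The average expected total variation error is therefore at least $1-1/\mathsf M-o(1)$. □

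### Proof of Proposition 2

Put $p_n=e^{-n/4}$ and
$$Q_\theta^\pm=(1-p_n)\,\mathcal N\{(\theta,0),I_2/n\}+p_n\,\mathcal N\{(\theta\pm\tfrac12,1),I_2/n\}.$$
For $t\le3$, the concentration bound follows from $p_n\le e^{-nt^2/36}$ and the Gaussian tail of the first component. For $t>3$, it follows from the Gaussian tails of both components.

At $x=(0,1)$, the likelihood is proportional to
$$(1-p_n)e^{-n/2}e^{-n\theta^2/2}+e^{-n/4}e^{-n(\theta\pm1/2)^2/2}.$$
The second term carries almost all the posterior mass, so the posteriors concentrate on $\mp1/2$. Since $\|Q_\theta^+-Q_\theta^-\|_{TV}\le p_n$ for every $\theta$, the two transcripts can be coupled to agree with probability at least $1-Np_n\to1$. □
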